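\documentclass[twocolumn,showpacs,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Minimal Monopoles and Berry Curvature in Momentum Space\\
for Any Point Symmetry in Noncommutative Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rotation invariance forces the noncommutative field $\theta(\mathbf p)$ of a one-component particle to be a Dirac monopole in momentum space. We extend this result to $N$ components and to any compact symmetry group, which may be finite and may contain reflections and time reversal. The symmetry selects a unique list of $N$ charges that bounds every covariant $\theta$ field from below, and the least noncommutative coordinates are exactly the covariant sums of Dirac monopoles with these charges. We compute the charges in closed form for the full and the axial rotation groups, and by a finite procedure for the other finite rotation groups. They need not vanish with the Chern number. When $\theta$ is a Berry curvature, they give the optimal lower bound on the quantum metric around a band node.
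\end{abstract}

\pacs{14.80.Hv, 03.65.Vf}
\maketitle

Noncommuting coordinates go back to Snyder \cite{SNYDER}. In three dimensions the simplest choice, a constant commutator $\theta^{ij}$, is incompatible with rotation invariance. B\'erard and Mohrbach \cite{BM} let $\theta$ be a field and found that the angular momentum algebra is recovered only for a Dirac monopole in momentum space. They proposed to identify it with the Berry curvature seen in the anomalous Hall effect \cite{FANG}. The same commutator holds for the Pryce position operator of a massless particle \cite{PRYCE}.

With several components $\theta$ is a matrix and is no longer fixed by symmetry. Non-Abelian examples are given by spinning particles \cite{BM2}. Covariant commuting coordinates exist if and only if the helicities fill complete spin multiplets \cite{WIGHTMAN}, and this obstruction has recently been expressed as a curvature \cite{PQ}. For the photon it disappears when rotation invariance is given up \cite{HAWTON,PQ2}. In crystals, rotation eigenvalues fix the Chern number of a node modulo the order of the axis \cite{CHERN}. The Berry curvature and the quantum metric of two-dimensional bands have been bounded by Chern and Euler numbers, by symmetry data and by Wilson loop windings \cite{BOUNDS,YU}.

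In this letter we determine the smallest $\theta$ field that a given symmetry allows. We use the inequality of Atiyah and Bott for a fixed holomorphic bundle \cite{AB} and the negative modes of non-Abelian monopoles \cite{BNC}. With no symmetry at all, these works already show that the minimum is a monopole whose charges differ by at most $1/2$. Reference \cite{BM} treats the opposite extreme, full symmetry and one component. Our result contains both cases and all those in between.

Two questions call for this extension.

(i) Wightman's criterion \cite{WIGHTMAN} says whether the coordinates can commute. When they cannot, one wants to know how much of the monopole can be screened by mixing the components, and how much symmetry is needed to protect the rest.

(ii) A crystal has only a finite point group, and its bands are often degenerate with zero total Chern number. The argument of Ref.~\cite{BM} does not apply there, and one may ask whether a monopole is still imposed.

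Consider a particle whose wave function has $N$ components at each momentum $\mathbf p\neq0$, so that it is a section of a smooth Hermitian bundle $E$ of rank $N$. We set $\hbar=1$ and $p=|\mathbf p|$. A position operator is a triple of symmetric operators $x^j$ on the smooth compactly supported wave functions, with $[x^j,f(\mathbf p)]=i\,\partial f/\partial p_j$ for all smooth $f$. Equivalently $x^j=i\nabla_j$, where $\nabla$ is a unitary connection. Then
\begin{equation}
[x^i,x^j]=i\varepsilon^{ijk}\Theta_k(\mathbf p),\qquad
\bm\Theta=Q\,\frac{\mathbf p}{p^3}+\bm\Theta_\perp ,
\label{alg}
\end{equation}
with Hermitian matrices $\Theta_k$ and $\mathbf p\cdot\bm\Theta_\perp=0$. On a sphere of constant $p$ the curvature of $\nabla$ is $-iQ\,d\Omega$. We write $\lambda_1\ge\dots\ge\lambda_N$ for the eigenvalues of $Q(\mathbf p)$ and $\langle\ \rangle$ for the mean over the sphere. The Chern number is $C=2\langle\tr Q\rangle$.

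We call $\mathbf x$ a \emph{monopole} if $\bm\Theta_\perp=0$ and $\nabla Q=0$. The eigenvalues $m$ of $Q$, its charges, are then constant. Each eigenbundle has scalar curvature, so its endomorphism bundle is flat, and is trivialized by parallel sections because the sphere is simply connected. A monopole is therefore a direct sum of Dirac monopoles $L_m$, the line bundles of degree $2m\in\mathbb Z$ with $\bm\Theta=m\mathbf p/p^3$. Its charges determine it up to a momentum dependent unitary transformation. Under rotations $L_m$ has helicity $-m$.

Now let a compact Lie group $G$ act smoothly on $E$. An element $g$ maps the fibre at $\mathbf p$, unitarily or antiunitarily, to the fibre at $R_g\mathbf p$, with $R_g\in O(3)$. The position operator is \emph{covariant} if $\nabla$ is invariant. For a rotation this says that $\mathbf x$ is a vector, and for time reversal that it is even. Put $\epsilon_g=\det R_g$ for unitary $g$ and $\epsilon_g=-\det R_g$ for antiunitary $g$. Covariance gives $gQg^{-1}=\epsilon_gQ$.

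Covariant operators exist, since a connection can be averaged over $G$. Radial parallel transport identifies the bundles on all spheres, together with the action of $G$. Pulling back by this identification extends any invariant connection on one sphere to a covariant operator with $\bm\Theta_\perp=0$ and $\nabla_rQ=0$. We may thus work on the unit sphere.

We shall prove that there is a unique list $q_1\ge\dots\ge q_N$ in $\frac12\mathbb Z$, depending only on the action of $G$ on $E$, with the following properties. We call the $q_i$ the \emph{minimal charges}.

(A) \emph{For every covariant position operator, on every sphere,}
\begin{equation}
\langle\lambda_1+\dots+\lambda_k\rangle\ge q_1+\dots+q_k\quad(1\le k\le N),
\label{main}
\end{equation}
\emph{with equality for $k=N$. For every convex function $\phi$,}
\begin{equation}
\langle\tr\phi(Q)\rangle\ge\sum_i\phi(q_i).
\label{convex}
\end{equation}

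(B) \emph{A covariant monopole with charges $q_i$ exists. It attains all these bounds at once.}

(C) \emph{Every covariant position operator satisfies}
\begin{equation}
p^4\langle\tr\bm\Theta^2\rangle-\sum_iq_i^2\ \ge\
\sum_i\langle(\lambda_i-q_i)^2\rangle+p^4\langle\tr\bm\Theta_\perp^2\rangle .
\label{rigid}
\end{equation}
\emph{The left side vanishes on all spheres if and only if $\mathbf x$ is a monopole with charges $q_i$.}

(D) \emph{A covariant monopole has the minimal charges if and only if the sphere carries no nonzero $G$-invariant one-form $b$, with anti-Hermitian matrix values, such that}
\begin{equation}
d_\nabla b=0,\qquad d_\nabla^*b=0 .
\label{modes}
\end{equation}

For two nonincreasing lists with the same sum, we write $m\prec m'$ if no partial sum of $m$ exceeds that of $m'$. This is equivalent to $\sum\phi(m_i)\le\sum\phi(m_i')$ for all convex $\phi$, and it suffices to test the functions $\phi(u)=(u-\tau)_+$. If also $m\ne m'$, then $\sum m_i^2<\sum m_i'^2$ \cite{MO}. Two lists satisfying (A) and (B) each precede the other in this order, which gives the uniqueness.

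We begin with a fixed connection. The operator $\bar\partial=\nabla^{0,1}$ makes $E$ a holomorphic bundle on the Riemann sphere. By Grothendieck's theorem \cite{GROTH} it is holomorphically isomorphic to $L_{m_1}\oplus\dots\oplus L_{m_N}$ for a unique nonincreasing list $m(\nabla)$, whose sum is $C/2$. For a monopole this is the list of charges. Let $P_k$ be the orthogonal projector on the sum of the first $k$ lines. Ky Fan's maximum principle and the Chern--Weil formula for a holomorphic subbundle \cite{KOB} give
\begin{align}
\langle\lambda_1+\dots+\lambda_k\rangle&\ge\langle\tr P_kQ\rangle\nonumber\\
&=m_1+\dots+m_k+\langle|\bar\partial P_k|^2\rangle .
\label{cw}
\end{align}
Hence $m(\nabla)\prec\langle\lambda\rangle$, which is the Atiyah--Bott inequality \cite{AB}.

To compare two invariant connections $\nabla_0$ and $\nabla_1$, consider $\nabla_t=(1-t)\nabla_0+t\nabla_1$ with $t$ real. It is unitary and invariant, even when $G$ contains antiunitary elements. For $\tau\in\frac12\mathbb Z$, the kernel of $\bar\partial_t$ on $E\otimes L_{-\tau-1/2}$ has dimension
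\begin{equation}
2\sum_i\big(m_i(\nabla_t)-\tau\big)_+ .
\label{kernel}
\end{equation}
These operators are Fredholm and affine in $t$. Near any $t$ their kernels are those of a finite matrix analytic in $t$, obtained as a Schur complement. The dimension (\ref{kernel}) thus takes its least value outside a discrete set of $t$. As a function of real $\tau$, expression (\ref{kernel}) is piecewise linear with corners in $\frac12\mathbb Z$. It follows that for all but countably many $t$,
\begin{equation}
m(\nabla_t)\prec m(\nabla_0),\qquad m(\nabla_t)\prec m(\nabla_1).
\label{directed}
\end{equation}
This is a form of the semicontinuity of the splitting type \cite{SHATZ}.

Choose $\nabla_0$ to minimize the nonnegative integer $4\sum m_i^2$ among invariant connections, and define $q=m(\nabla_0)$. The first relation in (\ref{directed}) must then be an equality, and the second gives
\begin{equation}
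q\prec m(\nabla)\prec\langle\lambda\rangle
\label{chain}
\end{equation}
for every invariant $\nabla$. This is (\ref{main}). Jensen's inequality, $\langle\phi(\lambda_i)\rangle\ge\phi(\langle\lambda_i\rangle)$, then gives (\ref{convex}), and (A) is proved.

For (B) we show that every invariant $\nabla$ can be replaced by a covariant monopole with charges $m(\nabla)$. Some care is needed, because an element with $\epsilon_g=-1$ is not a holomorphic symmetry. It exchanges $\nabla^{0,1}$ with $\nabla^{1,0}$ and reverses all degrees.

For real $\tau\notin\frac12\mathbb Z$, let $F_\tau$ be the sum of the lines with $m_i>\tau$. This is the Harder--Narasimhan filtration: $F_\tau$ is the only holomorphic subbundle that maximizes $\frac12\deg F-\tau\operatorname{rank}F$ \cite{AB}. If $\epsilon_g=1$ we have at once $gF_\tau=F_\tau$. If $\epsilon_g=-1$, then $C=0$. Moreover $\nabla^{0,1}$ preserves $F$ exactly when $\nabla^{1,0}$ preserves $F^\perp$. So $F\mapsto g(F^\perp)$ permutes the holomorphic subbundles, keeps their degree, and changes the rank $r$ into $N-r$. Therefore $g(F_\tau^\perp)=F_{-\tau}$. In both cases the mutually orthogonal bundles
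\begin{equation}
E_m=F_{m-1/4}\cap F_{m+1/4}^{\perp}
\end{equation}
satisfy $gE_m=E_{\epsilon_gm}$. The block diagonal part $\nabla'$ of $\nabla$ is consequently invariant. It gives $E_m$ the holomorphic structure of the quotient $F_{m-1/4}/F_{m+1/4}$, namely $L_m\otimes W_m$ with $W_m$ a fixed vector space.

For a Hermitian block diagonal field $\sigma$, define the unitary connection
\begin{equation}
\nabla^\sigma=e^{\sigma}\,\nabla'^{\,0,1}e^{-\sigma}+e^{-\sigma}\,\nabla'^{\,1,0}e^{\sigma}.
\end{equation}
The map $e^\sigma$ identifies it with the Chern connection of $\nabla'^{\,0,1}$ for the metric $(\,\cdot\,,e^{2\sigma}\cdot\,)$. It has $Q=m$ on $E_m$ exactly when this metric is the round metric of $L_m$ times a constant positive form on $W_m$. Indeed, after twisting by $L_{-m}$ the connection must be flat, and a parallel frame is holomorphic and hence constant.

The set $\mathcal M$ of the $\sigma$ for which this holds in every block is thus a product of spaces of positive Hermitian forms. It is complete, simply connected and nonpositively curved for the distance
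\[
d(\sigma,\sigma')^2=\tr\big[\log(e^{-2\sigma}e^{2\sigma'})\big]^2 ,
\]
whose right side does not depend on the point of the sphere. An element $g$ carries $\nabla^\sigma$ to $\nabla^{\tilde\sigma}$ with $\tilde\sigma=\epsilon_g\,g\sigma g^{-1}$. Since $gE_m=E_{\epsilon_gm}$, this action preserves $\mathcal M$, and it preserves $d$. By Cartan's theorem, a compact group of isometries of such a space has a fixed point \cite{BH}. At that point $\nabla^\sigma$ is a covariant monopole with charges $m(\nabla)$. Taking $\nabla=\nabla_0$ proves (B).

Inequality (\ref{rigid}) follows from $p^4\tr\bm\Theta^2=\sum\lambda_i^2+p^4\tr\bm\Theta_\perp^2$. Summing by parts, its left side minus its right side equals
\begin{equation}
2\sum_{k<N}(q_k-q_{k+1})\sum_{i\le k}\big(\langle\lambda_i\rangle-q_i\big)\ge0 .
\end{equation}
Suppose that the left side of (\ref{rigid}) vanishes on all spheres. Then $\bm\Theta_\perp=0$ and $\lambda_i=q_i$ everywhere, and $m(\nabla)=q$ by (\ref{chain}). In (\ref{cw}) we then have $\langle\lambda_1+\dots+\lambda_k\rangle=\langle\tr P_kQ\rangle$ and $\bar\partial P_k=0$. The first relation shows that $P_k$ is a spectral projector of $Q$ whenever $q_k>q_{k+1}$. The second shows that $P_k$, being Hermitian, is parallel. So $Q$ is parallel along each sphere. The Jacobi identity $\sum_j[x^j,\Theta_j]=0$ now reduces to $\nabla_rQ=0$, and $\mathbf x$ is a monopole. The converse is immediate, and (C) is proved.

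Turning to (D), let $\nabla$ be a covariant monopole, with $E=\bigoplus_mL_m\otimes W_m$. Write $b=\beta\,d\bar z-\beta^\dagger dz$ in a local complex coordinate. Equations (\ref{modes}) say that $\beta\,d\bar z$ is harmonic, so their solutions form the space $H^1(\operatorname{End}E)$. By Serre duality, $H^1(L_{-l})$ is the spin $l-1$ multiplet $D^{l-1}$ for $l\ge1$ and is zero otherwise. The solutions are therefore
\begin{equation}
\mathcal H=\bigoplus_{m-m'\ge1}\operatorname{Hom}(W_m,W_{m'})\otimes D^{m-m'-1}.
\label{H}
\end{equation}
They are the negative modes of Ref.~\cite{BNC}.

Suppose that some $b\neq0$ in $\mathcal H$ is invariant. For the invariant connection $\nabla+tb$ we have $Q_t=Q+t^2\rho\,[\beta,\beta^\dagger]$, where $\rho\,d\Omega=i\,dz\wedge d\bar z$ and $\rho>0$. By (\ref{H}) the blocks $\beta_{m'm}$ only lower the charge, so
\[
\big\langle\rho\tr Q[\beta,\beta^\dagger]\big\rangle=\sum_{m,m'}(m'-m)\big\langle\rho\,|\beta_{m'm}|^2\big\rangle<0 .
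\]
Then $\langle\tr Q_t^2\rangle<\sum m_i^2$ for small $t\ne0$, and (\ref{convex}) shows that the charges are not minimal.

Suppose instead that $\mathcal H$ has no nonzero invariant. We use the usual rigidity argument of deformation theory. Put $b=\nabla_0-\nabla$, with $\nabla_0$ the minimizer above, and let $d_t$ be the exterior derivative of $\nabla_t=\nabla+tb$. The elliptic operator $d_td_t^*+d_t^*d_t$ is invertible on invariant one-forms at $t=0$, and hence for small $t$. So $b=d_t\alpha_t+*d_t\alpha'_t$, with matrix fields $\alpha_t$ and $\alpha_t'$ smooth in $t$. The Hodge star acts as a scalar on $(0,1)$-forms, which gives $b^{0,1}=[\bar\partial_t,\xi_t]$ for a smooth matrix field $\xi_t$. Solve $\dot u_t=-\xi_tu_t$ with $u_0=1$. Then
\[
\frac{d}{dt}\big(u_t^{-1}\bar\partial_tu_t\big)=u_t^{-1}\big(b^{0,1}-[\bar\partial_t,\xi_t]\big)u_t=0,
\]
and $m(\nabla_t)=m(\nabla)$ for small $t$. By (\ref{directed}) and (\ref{chain}), $m(\nabla_t)=q$ for all but countably many $t$. Hence $m(\nabla)=q$, and (D) is proved.

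A first consequence is that $G$ has the same minimal charges as its subgroup $G_+$ defined by $\det R_g=1$. Indeed, the Hodge star preserves $\mathcal H$, commutes with $G_+$, and anticommutes with any other element $g$. If $b\ne0$ is invariant under $G_+$, then $b+gb$ and $*(b-gb)$ are invariant under $G$ and are not both zero. So a monopole that is minimal for $G$ is minimal for $G_+$. Mirrors, inversion and time reversal matter only through those of their products that lie in $G_+$.

Let us now compute the charges when $G\subset SU(2)$ is the double cover of a group of rotations, acting unitarily. Each $W_m$ is then a representation of $G$, as in the equivariant form of Grothendieck's theorem \cite{EQUIV}. By (\ref{H}), a covariant monopole is minimal if and only if
\begin{equation}
\operatorname{Hom}_G\big(W_m,\ W_{m'}\otimes D^{m-m'-1}\big)=0
\label{crit}
\end{equation}
whenever $m-m'\ge1$.

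For $G=SU(2)$ the bundle is determined by the multiplicities $N_h$ of its helicities $h$. For each level $k=1,2,\dots$, cut the set $\{h:N_h\ge k\}$ into maximal runs $a,a+1,\dots,b$, treating integer and half-odd helicities separately. \emph{Each run contributes the minimal charge}
\begin{equation}
q=-\frac{a+b}{2}\quad\text{\emph{with multiplicity}}\quad b-a+1 .
\label{runs}
\end{equation}
To see this, put $c=(a+b)/2$ and $s=(b-a)/2$. The monopole $L_{-c}\otimes D^s$, whose angular momentum is
\begin{equation}
\mathbf J=\mathbf x\wedge\mathbf p+c\,\frac{\mathbf p}{p}+\mathbf S ,
\end{equation}
has exactly the helicities of the run. The sum over all runs is thus a covariant monopole on $E$. Two runs with $\delta=|c-c'|$ violate (\ref{crit}) only if $s+s'+\delta$ is an integer and
\[
|s-s'|\le\delta-1\le s+s' .
\]
The integrality condition means that both runs are integer or both are half-odd. By construction, two such runs are either nested, so that $\delta\le|s-s'|$, or separated by a gap, so that $\delta\ge s+s'+2$. Hence (\ref{crit}) holds. The runs are the generic decomposition of the linear quiver that describes $SU(2)$-equivariant bundles \cite{QUIVER}.

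Here the $\lambda_i$ are constant on each sphere, so all the bounds hold pointwise. For $N=1$, covariance also gives $\bm\Theta_\perp=0$, and we recover $\bm\Theta=-h\mathbf p/p^3$ as in Ref.~\cite{BM}. All the charges vanish exactly when every run is centered at zero, which is Wightman's criterion. In the other cases (\ref{runs}) gives the exact amount of screening. For instance the helicities $\pm1,\pm2$ together have minimal charges $(\frac32,\frac32,-\frac32,-\frac32)$.

From now on we assume that the rotation by $2\pi$ acts as $\pm1$. Otherwise its two eigenbundles, which every invariant connection preserves, are treated separately.

For a single $n$-fold axis, the eigenvalues of $J_z$ on the fibres at the two poles are defined modulo $n$. Arrange all their representatives at the north pole, with multiplicity, in a nondecreasing sequence $\mu_i$, $i\in\mathbb Z$, so that $\mu_{i+N}=\mu_i+n$. Define $\nu_i$ in the same way at the south pole. \emph{The minimal charges are, up to order,}
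\begin{equation}
\tfrac12(\nu_{i+r}-\mu_i),\qquad i=1,\dots,N,
\label{axial}
\end{equation}
\emph{where $r$ is the only integer for which their sum is $C/2$.}

Indeed, $G$ is Abelian, so the minimal monopole is a sum of lines $L_m$ twisted by characters of weight $j$. Each line gives a pair $(\mu,\nu)=(j-m,j+m)$, defined up to a common shift by $n$. Two lines violate (\ref{crit}) exactly when, after such a shift, $j-j'$ is a weight of $D^{m-m'-1}$. The condition $|j-j'|\le m-m'-1$ reads $\mu\le\mu'-1$ and $\nu\ge\nu'+1$. Minimality therefore means that the pairing of the two sequences is order preserving, which is (\ref{axial}). The sum grows by $n/2$ when $r$ grows by one, so $r$ is unique. For a continuous axis the same proof applies, with two ordered lists of length $N$ and $r=0$.

The known congruence for $C$ \cite{CHERN} is the sum of (\ref{axial}), but the formula contains more. A doublet on a fourfold axis, with $J_z=\pm\frac32$ at one pole, $J_z=\pm\frac12$ at the other, and $C=0$, has minimal charges $(\frac12,-\frac12)$.

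\emph{For any finite rotation group $\Gamma=G/\{\pm1\}$ we have the optimal bound}
\begin{equation}
q_1-q_N\le\tfrac12|\Gamma| .
\label{spread}
\end{equation}
To prove it, realize $D^j$ as the holomorphic sections of $L_j$, and evaluate them on an orbit of $|\Gamma|$ distinct points. The target is the representation of $G$ induced from the sign $(-1)^{2j}$ of $\{\pm1\}$, and it contains every irreducible representation with that sign. The evaluation is onto when $2j+1\ge|\Gamma|$. For $j=m-m'-1$, the space $\operatorname{Hom}(W_{m'},W_m)$ has the same sign, so (\ref{crit}) fails as soon as $2(m-m')>|\Gamma|$. When $2j+1=|\Gamma|-1$ the evaluation is injective, and its cokernel is a character $\chi$. A character occurs only once in the target, so $\chi$ is absent from $D^j$. Then $(L_{|\Gamma|/2}\otimes\chi)\oplus L_0$ is minimal and attains (\ref{spread}). For trivial $\Gamma$ the bound is the stability condition of Ref.~\cite{BNC}, attained by $L_{1/2}\oplus L_0$.

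Only finitely many covariant monopoles with given $N$ and $C$ satisfy (\ref{spread}). An equivariant bundle on the sphere is determined by $N$, $C$ and the rotation eigenvalues at the poles of the axes \cite{FS}. One therefore finds $q$ by keeping the monopoles with the right eigenvalues and selecting one that satisfies (\ref{crit}).

As an example take the helicities $\pm h$, with $h\ge\frac12$, for which $C=0$. By (\ref{crit}), \emph{the minimal charges are $(h,-h)$ if and only if $G$ leaves no spherical harmonic of degree $2h-1$ invariant.} For the photon this degree is one. If $G$ fixes a vector, (\ref{axial}) gives $q=(0,0)$, and smooth covariant commuting coordinates exist. For every other rotation group, and already for three perpendicular half turns, every covariant photon position operator obeys
\begin{equation}
\langle\tr\bm\Theta^2\rangle\ge\frac{2}{p^4}.
\end{equation}
Equality on all spheres holds only for the Pryce operator, up to a momentum dependent unitary transformation.

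For the graviton the degree is three, and the charges $(2,-2)$ are protected by the octahedral group. Under the dihedral group of order six, the graviton has the rotation eigenvalues of the photon twisted by the sign character, so $q=(1,-1)$. Under the tetrahedral group it has those of the trivial bundle built on the two nontrivial characters, so $q=(0,0)$.

We finally come to the Berry phase. Let $\Pi(\mathbf p)$ project on $N$ bands of a $G$-symmetric matrix Hamiltonian, separated from the other bands around a node at $\mathbf p=0$. Its range is a bundle $E$, the operator $\mathbf x=\Pi\,i\partial_{\mathbf p}\Pi$ is covariant, and $\bm\Theta$ is the non-Abelian Berry curvature. Put $T_a=(1-\Pi)(\partial_a\Pi)\Pi$, where $a=1,2$ labels an oriented orthonormal frame on the unit sphere of directions. The angular trace of the quantum metric is $\gamma=\sum_a\tr T_a^\dagger T_a$, and
\[
T_1^\dagger T_1+T_2^\dagger T_2\pm Q=(T_1\pm iT_2)^\dagger(T_1\pm iT_2)\ge0 .
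\]
Taking diagonal elements in an eigenbasis of $Q$ gives the known inequality $\gamma\ge\tr|Q|$ \cite{YU}. Together with (\ref{convex}) it yields
\begin{equation}
\langle\gamma\rangle\ \ge\ \langle\tr|Q|\rangle\ \ge\ \sum_i|q_i| .
\label{metric}
\end{equation}

\emph{For every $G$ and $E$, some symmetric Hamiltonian with finitely many bands attains both bounds.} Start from the monopole of (B). Let $V_m$ be the lowest eigenspace of $\nabla^*\nabla$ on $E_m$, which is $D^{|m|}\otimes W_m$ \cite{WY}. The group $G$ acts on $V=\bigoplus_mV_m$. The normalized adjoints of the evaluation maps $V_m\to E_m(\mathbf p)$ embed $E(\mathbf p)$ isometrically and equivariantly in $V$, sending each line $L_m$ to a coherent state of spin $|m|$. Such a state has $Q=m$ and $\gamma=|m|$. If $\Pi$ projects on the image, the Hamiltonian $p\,(1-2\Pi)$ has the required bands. No better bound can therefore be drawn from the symmetry and the topology of $E$, whereas the Chern number alone gives only $|\sum q_i|$.

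The heavy holes of a cubic semiconductor \cite{LUTT} illustrate the difference. In the spherical model they have helicities $\pm\frac32$ and $C=0$. The equivariant bundle is unchanged when the warping is turned on, as long as the gap to the light holes stays open on the sphere. The tetrahedral group has no invariant harmonic of degree two, so $q=(\frac32,-\frac32)$. For any such warping,
\[
\langle\tr Q^2\rangle\ge\tfrac92,\qquad\langle\gamma\rangle\ge3 ,
\]
with equality in the spherical model.

To summarize, the monopole of Ref.~\cite{BM} is the one-component case of a general rule. Whatever the compact symmetry and the number of components, the least noncommutative covariant coordinates are sums of Dirac monopoles with uniquely determined charges. These charges bound every convex measure of the radial $\theta$ field, and they give the exact minimum of the quantum metric around a node. They are given by (\ref{runs}) for full rotation symmetry, by (\ref{axial}) for one axis, and by a finite search for the other finite rotation groups. For the remaining groups they are characterized by (D), but we have not obtained a closed formula.

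\end{document}
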